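\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\ii}{\mathrm i}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\fnorm}[1]{\lVert #1\rVert_{\mathrm F}}
\newcommand{\en}[1]{[\![#1]\!]}
\newcommand{\Fit}{\operatorname{Fit}}
\newcommand{\clip}{\operatorname{clip}}
\numberwithin{equation}{section}

\title{Sharp estimation of Gaussian location mixtures\\ in time polynomial in the number of components}
\author{Claude}
\date{Autonomous unpublished manuscript}

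\begin{document}
\maketitle

\begin{abstract}
We study density estimation for mixtures of $k$ unit-covariance Gaussians in $\R^d$ with bounded means, when $k$ grows with the sample size $n$. \citet{HC26} attained the minimax Hellinger rate for fixed $k$, with a running time whose exponent grows with $k$. We give an improper estimator that runs in time jointly polynomial in $n,d,k$ and has squared Hellinger error $O(kd/n)+k^3n^{-1+o(1)}$. For $k^2n^{o(1)}\le d\le n/k^2$ this is the minimax rate, including its dependence on $k$. With another tuning, the estimator handles every mixing distribution on the ball, with error $O(\sqrt{d/n})+n^{-1/4+o(1)}$. This is minimax for $n^{1/2+o(1)}\le d\le n$. Under the conjectured sample threshold for non-Gaussian component analysis, we show that efficient estimators cannot improve $k^3/n$ by a polynomial factor when $k\le\min(d,n^{1/8})$, nor $n^{-1/4}$ when $d\ge n^{1/4}$. The statistical--computational gap thus closes at $d=k^2$ for finite mixtures and at $d=\sqrt n$ for unrestricted ones. The estimator projects each moment tensor onto a small implicit space, chosen so that every omitted term is a product of two residuals.
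\end{abstract}

\section{Model and main results}

We observe $n$ independent copies of
\[
X=U+Z,\qquad Z\sim N(0,I_d),\qquad U\sim\Gamma,
\]
where $U$ and $Z$ are independent and $\Gamma$ is supported in the ball $B_R^d$ of fixed radius $R>0$. The law of $X$ is $P_\Gamma$. Let $\cG_\infty$ be the class of all such $\Gamma$, and $\cG_k$ the subclass with at most $k$ atoms. The loss is $H^2(P,Q)=\int(\sqrt p-\sqrt q)^2$. Constants $C_R,c_R$ depend only on $R$, and
\[
\lambda_n=\exp(C_R\log n/\log\log n)=n^{o(1)}\qquad(n\ge3).
\]

\begin{theorem}[Sharp rates in fully polynomial time]\label{thm:main}
There are randomized estimators $\widehat P$, computable in $(ndk)^{O(1)}$ and $(nd)^{O(1)}$ arithmetic operations respectively, with absolute exponents, such that the following hold with probability at least $9/10$.
\begin{enumerate}
\item[(a)] For every $k$ and every $\Gamma\in\cG_k$,
\[
H^2(\widehat P,P_\Gamma)\le C_R\frac{kd}{n}+\lambda_n\frac{k^2\min(k,d)}{n}.
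\]
\item[(b)] For every $\Gamma\in\cG_\infty$,
\[
H^2(\widehat P,P_\Gamma)\le C_R\sqrt{d/n}+\lambda_nn^{-1/4}.
\]
\end{enumerate}
The output can be sampled exactly in expected polynomial time. Its density can be evaluated in polynomial time up to a normalizing constant.
\end{theorem}

Separation and lower bounds on the weights are not assumed, and the estimators do not use $R$.

The second terms in Theorem~\ref{thm:main} are explained by a testing problem with one hidden direction. Given $s>0$ and $w\in(0,1)$, put $\sigma=ws^2$. Let $\epsilon$ equal $\pm s$ with probability $w/2$ each, and $0$ otherwise. One observes $N$ independent vectors in $\R^m$ and must decide between
\begin{equation}\label{eq:hd}
X\sim N\{0,(1+\sigma)I\}\qquad\text{and}\qquad X\sim\epsilon v+N\{0,I+\sigma(I-vv^\top)\}.
\end{equation}
Here $v$ is a uniform unit vector common to all observations. The two laws share their first three moments. This is non-Gaussian component analysis of order four, whose conjectured computational threshold is $Nw^2\asymp m^2$ \citep{DH24}.

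\begin{conjecture}\label{conj}
Fix $s,\eta>0$. Let $N\le m^{O(1)}$ and $w\le1/m$ be efficiently computable functions of $m$ with $Nw^2\le m^{2-\eta}$. No randomized polynomial-time test for \eqref{eq:hd} has error probabilities summing to at most $1/4$ for all large $m$.
\end{conjecture}

Proposition~\ref{prop:lowdeg} proves the corresponding low-degree bound. Call an estimator \emph{efficient} if it runs in polynomial time and returns a sampler with polynomial expected running time. It \emph{attains} an error on a class if, for each member, $H^2$ is at most that error with probability at least $9/10$. Parameter sequences below are efficiently computable.

\begin{theorem}[Lower bounds]\label{thm:lower}
Fix $R,\gamma>0$.
\begin{enumerate}
\item[(a)] There is $d_0$ such that, for $d_0\le d\le n$, no estimator attains $c_R\min\{k,d,\sqrt{n/d}\}\,d/n$ on $\cG_k$.
\item[(b)] Assume Conjecture~\ref{conj}. Let $k\le d\le k^{O(1)}$ and $k^8\le n\le k^{O(1)}$. No efficient estimator attains $k^{3-\gamma}/n$ on $\cG_k$ for all large $k$.
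\item[(c)] Assume Conjecture~\ref{conj}. Let $n^{1/4}\le d\le n$. No efficient estimator attains $n^{-1/4-\gamma}$ on $\cG_\infty$ for all large $n$.
\end{enumerate}
\end{theorem}

Without a time constraint, the covering bound of \citet{Bir83} gives errors of order $kd\log n/n$ on $\cG_k$ and $(d\log n/n)^{1/2}$ on $\cG_\infty$. For the latter, note that replacing $\Gamma$ by $k$ sampled atoms costs $C_R/k$. We obtain the following rates for $H^2$, up to factors $n^{o(1)}$. The last column is conditional on Conjecture~\ref{conj}.
\begin{center}
\begin{tabular}{llll}
\toprule
Class&Range&Minimax&Polynomial time\\
\midrule
$\cG_k$&$k\le d\le n/k^2$, \ $k^8\le n\le k^{O(1)}$&$kd/n$&$(kd+k^3)/n$\\
$\cG_\infty$&$n^{1/3}\le d\le n$&$\sqrt{d/n}$&$\sqrt{d/n}+n^{-1/4}$\\
\bottomrule
\end{tabular}
\end{center}
Theorem~\ref{thm:main}(a) is minimax up to a constant, unconditionally, when $\lambda_nk^2\le d\le n/k^2$. The same holds for part (b) when $\lambda_n^2\sqrt n\le d\le n$.

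Our output is not itself a Gaussian mixture. For fixed $k$ and $d$ much smaller than $\lambda_n$, the proper estimator of \citet{HC26} has the better bound. We do not claim that part (a) is optimal when $d<k$, or that its second term is necessary when $k>n^{1/8}$.

\section{Preliminaries}

In the upper bounds we may assume that $n$ exceeds a constant depending on $R$. Put
\[
L=\lceil20\log n/\log\log n\rceil,\qquad\text{so that}\quad L!=n^{20-o(1)}.
\]
The symbol $\lambda$ denotes a quantity of the form $C_R^L=n^{o(1)}$, which may change between occurrences. It absorbs fixed powers of $L$ and $\log n$. Put $\tau_k=0$ if $\Gamma\in\cG_k$, and $\tau_k=1/k$ otherwise.

\subsection{Hermite tensors and likelihood ratios}

Let $\varphi$ be the standard Gaussian density and $\norm F_q=(\int\norm F^q\varphi)^{1/q}$. Tensors carry the Frobenius norm, and $\ip\cdot\cdot$ is extended bilinearly to complex tensors. With $Y\sim N(0,I)$, define
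\[
e_t(u)=u^{\otimes t}/\sqrt{t!},\qquad h_t(x)=\E\,e_t(x+\ii Y).
\]
These $h_t$ are the normalized Hermite tensors. Different degrees are orthogonal, and $\norm{\ip S{h_t}}_2\le\norm S$. The density ratio of $N(u,I)$ to $\varphi$ is
\[
\ell_u(x)=e^{\ip ux-\norm u^2/2}=\sum_{t\ge0}\ip{e_t(u)}{h_t(x)},
\]
and that of $P_\Gamma$ is $\ell_\Gamma=\E\ell_U$.

If $F=\sum_tF_t$ is the decomposition by Hermite degree, hypercontractivity \citep[Chapter~5]{Jan97} gives
\begin{equation}\label{eq:hyper}
\norm F_q^2\le\sum_t(q-1)^t\norm{F_t}_2^2\qquad(q\ge2).
\end{equation}
This extends to vector-valued $F$ by Minkowski's inequality. With H\"older's inequality, it implies that the norms $\norm\cdot_q$, $1\le q\le1000$, of a polynomial of degree at most $L$ agree within a factor $\lambda$. It also shows that, for $\norm u\le R$, the part of $\ell_u$ of degree above $L$ has $\norm\cdot_{1000}\le n^{-5}$.

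By Jensen's inequality, $\norm{\ell_\Gamma}_q$ and $\norm{1/\ell_\Gamma}_q$ are at most $C_R$ for $q\le1000$. Hence, for any $F$ and any $\ell\ge0$,
\begin{equation}\label{eq:hell}
\int\frac{\norm F^2}{\ell_\Gamma}\varphi\le C_R\norm F_4^2,\qquad
\int(\sqrt\ell-\sqrt{\ell_\Gamma})^2\varphi\le\int\frac{(\ell-\ell_\Gamma)^2}{\ell_\Gamma}\varphi.
\end{equation}

Add independent imaginary noise to an observation, and write $\xi=X+\ii Y$. The monomials $(Z+\ii Y)^\nu$ are orthogonal with squared norms $2^{|\nu|}\nu!$. Therefore $\E\{F(\xi)\mid U\}=F(U)$ for every polynomial $F$, and the binomial expansion gives
\begin{equation}\label{eq:var}
\E\{|\ip S{e_t(\xi)}|^2\mid U\}\le\norm S^2\sum_{j\le t}\binom tj\frac{2^jR^{2(t-j)}}{(t-j)!}\le(2+R^2)^t\norm S^2.
\end{equation}
Applying hypercontractivity given $U$,
\begin{equation}\label{eq:mom}
\{\E|\ip S{e_t(\xi)}|^{12}\}^{1/12}\le\lambda\norm S\qquad(t\le L).
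\end{equation}

\subsection{A norm for residuals}

For a bounded random vector $\rho$ with independent copy $\rho'$, define
\[
\en\rho=\fnorm{\E\rho\rho^\top}^{1/2}=(\E\ip\rho{\rho'}^2)^{1/4}.
\]
This is the Schatten $4$-norm of the operator $g\mapsto\E(g\rho)$ on $L^2$. It therefore obeys the triangle inequality and decreases under orthogonal projection. Expanding in independent copies and using Cauchy--Schwarz gives
\begin{equation}\label{eq:en}
\norm{\E(\rho_1\otimes\rho_2)}\le\en{\rho_1}\en{\rho_2},\qquad\en{\rho\otimes U}\le R\en\rho.
\end{equation}
Inside $\en\cdot$, estimated projectors are held fixed and the expectation is over $U$.

\subsection{Two matrix primitives}

\begin{lemma}[Rank truncation]\label{lem:trunc}
Let $M=\E\{s_1(U)s_2(U)^\top\}$, where $\norm{s_1},\norm{s_2}\le C_R$. Let $P$ project onto the $k$ leading left singular vectors of a matrix $\widehat M$, or onto its range if that is smaller. With $\zeta=\norm{\widehat M-M}_\op$,
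\[
\fnorm{(I-P)M}^2\le4k\zeta^2+C_R\tau_k.
\]
\end{lemma}

\begin{proof}
Weyl's inequality gives $\norm{(I-P)M}_\op\le\sigma_{k+1}(M)+2\zeta$. If $\Gamma\in\cG_k$, then $M$ has rank at most $k$ and the claim follows. In general its nuclear norm satisfies $\norm M_*\le C_R$, and
\[
\fnorm{(I-P)M}^2\le\norm M_*(\norm M_*/k+2\zeta)\le2\norm M_*^2/k+k\zeta^2.\qedhere
\]
\end{proof}

We also use the main inequality of \citet{Tro16}. For independent, identically distributed, centred complex $p\times p$ matrices $M_1,\dots,M_N$,
\begin{equation}\label{eq:tropp}
\E\Big\lVert\sum_iM_i\Big\rVert_\op^2\le C\log^2(2p)\Big(N\norm{\E M_1M_1^*}_\op+N\norm{\E M_1^*M_1}_\op+\E\max_i\norm{M_i}_\op^2\Big).
\end{equation}

\section{The estimators}

Both estimators use one construction with two integer parameters $k\le K$. Divide the data into five samples $I_1,\dots,I_5$ of size $N=\lfloor n/5\rfloor$.

\subsection{The polynomial fit}

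The subroutine $\Fit(K)$ receives $N$ observations in $\R^m$. It forms $\xi=X+\ii Y$ for each of them and splits them into $L+1$ equal groups.

First it builds a chain of orthogonal projectors $W_l$ on $(\R^m)^{\otimes l}$. Start from $W_0=1$. For $l=1,\dots,L$, put $\Pi_l=W_{l-1}\otimes I_m$. Let $\widehat S_l$ be the real part of the average, over group $l$, of
\[
\{\Pi_le_l(\xi)\}\{\Pi_le_l(\xi)\}^\top,
\]
with no complex conjugation. Let $W_l\preceq\Pi_l$ project onto the $K$ leading left singular vectors of $\widehat S_l$, as in Lemma~\ref{lem:trunc}. Write $W_l=Q_lQ_l^\top$, where $Q_l$ has orthonormal columns.

Next, for $t\le L$, define
\begin{equation}\label{eq:tangent}
\cT_t=W_t+\sum_{l=1}^t(\Pi_l-W_l)\otimes W_{t-l}.
\end{equation}
Let $\widehat m_t$ be the real part of the average of $\cT_te_t(\xi)$ over the last group.

Finally, draw $Y_1,\dots,Y_{n^2}$ from $N(0,I_m)$ and put $\widetilde h_t(x)=n^{-2}\sum_j\operatorname{Re}e_t(x+\ii Y_j)$. The output is a polynomial and a vector of polynomial features,
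\[
\widehat\ell=\sum_{t\le L}\ip{\widehat m_t}{\widetilde h_t},\qquad f=(Q_t^\top\widetilde h_t)_{t\le L}.
\]
The feature vector has length $D\le K(L+1)$.

\subsection{Block 1: A spectral range}

If $d\le k$, set $V=\R^d$ and go to Block 3. Otherwise let $A$ be spanned by the $k$ leading singular vectors of $N^{-1}\sum_{i\in I_1}(X_iX_i^\top-I_d)$. Write $P_A$ for its projector.

\subsection{Block 2: Weighted reduced-rank regression}

Run $\Fit(\lceil n^{1/8}\rceil)$ on the projection of $I_2$ onto $A$. Call the resulting polynomial $\widetilde\ell$, and define the weight
\[
\omega=\max(\widetilde\ell,n^{-1/32}).
\]
Run $\Fit(K)$ on the projection of $I_3$ onto $A$, and keep its features $f$. Estimate $G=\int ff^\top\varphi/\omega$ by a Monte Carlo average $\widehat G$ over $n^4$ Gaussian draws. Put
\[
\Sigma=\widehat G+\frac2nI,\qquad\psi=\frac{\Sigma^{-1/2}f}{\omega},\qquad
\widehat B=\frac1N\sum_{i\in I_4}(I-P_A)X_i\,\psi(P_AX_i)^\top.
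\]
Let $V$ be spanned by $A$ and the $k$ leading left singular vectors of $\widehat B$. Thus $\dim V\le2k$.

\subsection{Block 3: The density}

Run $\Fit(K)$ on the projection of $I_5$ onto $V$, obtaining $\widehat\ell$. Let $\clip$ denote truncation to $[1/n,n]$. The estimator $\widehat P$ has density proportional to
\[
\clip\{\widehat\ell(P_Vx)\}\,\varphi(x).
\]

\section{The deterministic residual lemmas}

The chain controls residual second moments, so it determines $e_l(U)$ only to the square root of the desired accuracy. The first lemma shows that $\cT_t$ recovers the lost square root.

\begin{lemma}[Residuals multiply]\label{lem:chain}
Let $W_l\preceq\Pi_l=W_{l-1}\otimes I_m$ be any chain of projectors of rank at most $K$. Put
\[
\Delta_l=(\Pi_l-W_l)e_l(U),\qquad\rho_l=(I-W_l)e_l(U).
\]
Suppose $\en{\Delta_l}\le\delta$ for $1\le l\le L$. Then, for $t\le L$, the operator $\cT_t$ is an orthogonal projector of rank at most $(t+1)K^2m$, and
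\[
\en{\rho_t}\le\lambda\delta,\qquad\norm{(I-\cT_t)\E e_t(U)}\le\lambda\delta^2.
\]
\end{lemma}

\begin{proof}
We have $\rho_0=0$ and $\rho_l=\Delta_l+l^{-1/2}\rho_{l-1}\otimes U$. By \eqref{eq:en}, $\en{\rho_l}\le\delta+R\en{\rho_{l-1}}$. This gives the first bound.

The projectors $W_l\otimes I_m^{\otimes(t-l)}$ decrease with $l$. Their successive differences give the orthogonal decomposition
\[
I=W_t+\sum_{l=1}^t(\Pi_l-W_l)\otimes I_m^{\otimes(t-l)}.
\]
Each summand of \eqref{eq:tangent} is a subprojector of the corresponding summand here, and has rank at most $K^2m$. Subtracting the two decompositions,
\[
(I-\cT_t)e_t(U)=\sum_{l=1}^t\binom tl^{-1/2}\Delta_l\otimes\rho_{t-l}.
\]
Take expectations and apply the first inequality in \eqref{eq:en}.
\end{proof}

The second lemma is a version of the fiber lemma of \citet{HC26} for densities, with constants free of $k$. For a subspace $A$, write
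\begin{equation}\label{eq:ab}
a=P_AU,\qquad r=U-a,\qquad\ell_A=\E\ell_a,\qquad b=\E(\ell_a\,r).
\end{equation}
The functions $\ell_A$ and $b$ depend only on $P_Ax$. Let $\Gamma_V$ be the law of $P_VU$, and put $\ell_V=\ell_{\Gamma_V}$.

\begin{lemma}[Projection bias]\label{lem:bias}
For subspaces $A\subseteq V$,
\[
H^2(P_\Gamma,P_{\Gamma_V})\le C_R\Big\{\en r^4+\int\frac{\norm{(I-P_V)b}^2}{\ell_A}\varphi\Big\}.
\]
\end{lemma}

\begin{proof}
Put $\ell_u^{\circ}=\ell_u-1-\ip ux$. Since $\ell_U=\ell_a\ell_r$,
\[
\ell_\Gamma-\ell_V=\ip{(I-P_V)b}x+\E(\ell_a\ell_r^\circ)-\E(\ell_a\ell_{P_Vr}^\circ).
\]
By \eqref{eq:hell}, it suffices to bound each term in $L^2(\varphi/\ell_V)$. With primes denoting an independent copy, \eqref{eq:hyper} gives
\[
\norm{\E(\ell_a\ell_r^\circ)}_4^2\le\E\big[e^{3\ip a{a'}}\{e^{3\ip r{r'}}-1-3\ip r{r'}\}\big]\le C_R\en r^4.
\]
The same bound holds for $P_Vr$, because $\en{P_Vr}\le\en r$. The first inequality in \eqref{eq:hell} now controls the last two terms.

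Integrating over $V^\perp$ shows that the first term has squared norm $\int\norm{(I-P_V)b}^2\varphi/\ell_V$. The ratio $\ell_V/\ell_A$ is the posterior mean of $\ell_{P_Vr}$ given $P_Ax$. By Jensen's inequality, $\ell_A/\ell_V$ is at most the posterior mean of $1/\ell_{P_Vr}$. Its Gaussian integral over $V\cap A^\perp$ is at most $e^{R^2}$, since $\int\varphi/\ell_u=e^{\norm u^2}$.
\end{proof}

\section{Statistical control of the polynomial fit}

\begin{proposition}\label{prop:fit}
Let $\Gamma$ be supported in $B_R^m$, suppose $Km\le2n^{2/3}$, and put $\alpha^2=K^2m/n+\tau_K$. With probability at least $0.99$, the output of $\Fit(K)$ has the following properties.
\begin{enumerate}
\item[(i)] $\norm{\widehat\ell-\ell_\Gamma}_{1000}^2\le\lambda\alpha^2$.
\item[(ii)] $\norm f_4^2\le\lambda D$.
\item[(iii)] For every random vector $r$ defined jointly with $U$, with $\norm r\le R$, there is a matrix $\Theta$ such that $\fnorm\Theta\le C_R$ and
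\[
\norm{\E(\ell_Ur)-\Theta f}_4^2\le\lambda(\alpha\en r^2+1/n).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Condition on the groups before group $l$. Let $y$ be the coordinate vector of $\Pi_le_l(\xi)$ in an orthonormal basis of the range of $\Pi_l$. Its length is at most $Km$, and $\E yy^\top$ represents
\[
S_l=\E\big[\{\Pi_le_l(U)\}\{\Pi_le_l(U)\}^\top\big].
\]
By \eqref{eq:mom}, $\norm{\E(\norm y^2yy^*)}_\op\le\lambda Km$. Also $\E\max_i\norm{y_i}^4\le(n\E\norm y^{12})^{1/3}\le\lambda n^{1/3}(Km)^2$. Each group has at least $n/\lambda$ observations, so \eqref{eq:tropp} yields
\[
\E\norm{\widehat S_l-S_l}_\op^2\le\lambda\{Km/n+n^{-5/3}(Km)^2\}\le\lambda Km/n.
\]
Now $\en{\Delta_l}^4=\fnorm{(I-W_l)S_l(I-W_l)}^2$. By Lemma~\ref{lem:trunc}, its expectation is at most $\lambda\alpha^2$. Markov's inequality and a union bound show that, with probability at least $0.998$, Lemma~\ref{lem:chain} applies with $\delta=\lambda\alpha^{1/2}$. We work on this event.

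The last group is independent of $\cT_t$. By \eqref{eq:var} and the rank bound, $\widehat m_t$ estimates $\cT_t\E e_t(U)$ with mean squared error at most $\lambda K^2m/n$. Adding the bias from Lemma~\ref{lem:chain} gives
\[
\E\sum_{t\le L}\norm{\widehat m_t-\E e_t(U)}^2\le\lambda\alpha^2.
\]
For a fixed real tensor $S$, the case $U=0$ of \eqref{eq:var} gives
\begin{equation}\label{eq:mc}
\E\norm{\ip S{\widetilde h_t-h_t}}_2^2\le2^t\norm S^2/n^2.
\end{equation}
Apply this with $S=\widehat m_t$, and note that $\alpha^2\ge1/n$. It follows that $\widehat\ell$ differs from the part of $\ell_\Gamma$ of degree at most $L$ by a polynomial whose expected squared $\norm\cdot_2$ norm is at most $\lambda\alpha^2$. Markov's inequality, equivalence of norms and the tail bound after \eqref{eq:hyper} prove (i), with failure probability at most $0.002$.

Let $f^0=(Q_t^\top h_t)_{t\le L}$. Each of its coordinates has $\norm\cdot_2\le1$. By \eqref{eq:mc}, with probability at least $0.998$ we have $\norm{f-f^0}_4^2\le\lambda D/n^2\le1/n$. This proves (ii).

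For (iii), let $\Theta$ have blocks $\E[r\{Q_t^\top e_t(U)\}^\top]$. Then $\fnorm\Theta\le Re^{R^2/2}$. For $t\le L$, the degree-$t$ part of $\E(\ell_Ur)-\Theta f^0$ is $\E(r\ip{\rho_t}{h_t})$. Its squared $\norm\cdot_2$ norm is at most
\[
\norm{\E(r\otimes\rho_t)}^2\le\en r^2\en{\rho_t}^2\le\lambda\alpha\en r^2.
\]
Apply \eqref{eq:hyper}, then add the tail above degree $L$ and the term $\Theta(f-f^0)$.
\end{proof}

\section{Statistical control of the range}

The factor $\lambda$ must not multiply $kd/n$. This is the purpose of the weight $\omega$. It makes the second-moment matrix of the features bounded under the true distribution, although the features have growing degree.

\begin{proposition}\label{prop:range}
Suppose $k<d\le n$ and $k\le K\le n^{1/3}$. Put
\[
\beta^2=kd/n+\tau_k,\qquad\alpha^2=K^2k/n+\tau_K.
\]
With probability at least $0.95$,
\[
H^2(P_\Gamma,P_{\Gamma_V})\le C_R\beta^2+\lambda\alpha^2.
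\]
\end{proposition}

\begin{proof}
We use the notation \eqref{eq:ab} and intersect five events, each of conditional probability at least $0.99$.

\emph{Step 1: The spectral range.}
The vector $X$ has sub-Gaussian norm at most $C_R$. Its empirical second moment therefore has operator-norm error at most $C_R\sqrt{d/n}$ with probability $0.99$ \citep[Remark~5.40]{Ver12}. Lemma~\ref{lem:trunc}, applied to $\E UU^\top$, gives
\begin{equation}\label{eq:r}
\en r^4\le C_R\beta^2.
\end{equation}

\emph{Step 2: The weight.}
Apply Proposition~\ref{prop:fit}(i) with rank $\lceil n^{1/8}\rceil$ and $m=k\le n^{1/3}$. It gives $\norm{\widetilde\ell-\ell_A}_{1000}\le\lambda n^{-1/16}$. In particular, $\int\omega\varphi\le3$. Define
\[
\cS=\{|\widetilde\ell-\ell_A|\le n^{-1/32}/2,\ \ \ell_A\ge n^{-1/32}\}.
\]
On $\cS$ we have $\ell_A/2\le\omega\le2\ell_A$. Markov's inequality with exponent $1000$, applied to $\widetilde\ell-\ell_A$ and to $1/\ell_A$, gives $\int_{\cS^c}\varphi\le n^{-30}$.

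Write $\norm F_\omega^2=\int\norm F^2\varphi/\omega$. Splitting over $\cS$ and $\cS^c$ and using H\"older's inequality,
\begin{equation}\label{eq:compare}
\norm F_\omega^2\le C_R\norm F_4^2,\qquad
\int\frac{\norm F^2}{\ell_A}\varphi\le2\norm F_\omega^2+n^{-5}\norm F_4^2.
\end{equation}

\emph{Step 3: The features.}
Proposition~\ref{prop:fit}(iii), applied to the latent vector $a$, gives $b=\Theta f+u$ with $\fnorm\Theta\le C_R$. By \eqref{eq:r} and \eqref{eq:compare}, the error function $u$ satisfies
\begin{equation}\label{eq:u}
\norm u_\omega^2\le\lambda(\alpha\beta+1/n)\le\beta^2+\lambda\alpha^2.
\end{equation}
The last step uses $\lambda\alpha\beta\le\beta^2+\lambda^2\alpha^2$.

\emph{Step 4: Whitening.}
We have $D\le\lambda n^{1/3}$. Proposition~\ref{prop:fit}(ii) gives $\E\fnorm{\widehat G-G}^2\le\lambda n^{1/16}D^2/n^4$. Hence, with probability at least $0.99$,
\[
G+I/n\preceq\Sigma\preceq G+3I/n.
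\]
Put $g=\Sigma^{-1/2}f$, so that $\psi=g/\omega$ and $\int gg^\top\varphi/\omega\preceq I$. Each coordinate $g_j$ is a polynomial of degree at most $L$, and $\norm{g_j}_1^2\le\norm{g_j}_\omega^2\int\omega\varphi\le3$. Thus $\norm{g_j}_8\le\lambda$. Under the law of $P_AX$,
\begin{equation}\label{eq:psi}
\E\norm\psi^4\le n^{1/8}\norm g_8^4\norm{\ell_A}_2\le\lambda n^{1/8}D^2\le n^{4/5},\qquad\E\psi\psi^\top\preceq3I.
\end{equation}
For the last bound, $\cS$ contributes at most $2I$, because $\ell_A/\omega^2\le2/\omega$ there. By Cauchy--Schwarz, $\cS^c$ contributes $o(1)I$.

\emph{Step 5: The regression.}
Given the earlier steps, the mean of $\widehat B$ is
\[
B=\int bg^\top\varphi/\omega=\E\{r\,v(a)^\top\},\qquad v(a)=\int g\,\ell_a\varphi/\omega.
\]
By Bessel's inequality and \eqref{eq:compare}, $\norm{v(a)}\le\norm{\ell_a}_\omega\le C_R$. So Lemma~\ref{lem:trunc} applies to $B$.

Write $\psi_i=\psi(P_AX_i)$ and
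\[
\widehat B-B=\frac1N\sum_i(I-P_A)Z_i\psi_i^\top+\frac1N\sum_i(r_i\psi_i^\top-B).
\]
The second average has expected squared Frobenius norm at most $3R^2D/N$. Given the $\psi_i$, the first is distributed as $N^{-1/2}$ times a standard $(d-k)\times D$ Gaussian matrix times $(N^{-1}\sum_i\psi_i\psi_i^\top)^{1/2}$. By \eqref{eq:psi},
\[
\E\Big\lVert N^{-1}\sum_i\psi_i\psi_i^\top\Big\rVert_\op\le3+(n^{4/5}/N)^{1/2}\le4.
\]
Therefore $\E\norm{\widehat B-B}_\op^2\le C_R(d+D)/n$. With probability at least $0.99$, Lemma~\ref{lem:trunc} gives
\begin{equation}\label{eq:B}
\fnorm{(I-P_V)B}^2\le C_R\{k(d+D)/n+\tau_k\}\le C_R\beta^2+\lambda\alpha^2.
\end{equation}

It remains to pass from $B$ to $b$. Substituting $b=\Theta f+u$,
\[
B=\Theta\Sigma^{1/2}-\Theta(\Sigma-G)\Sigma^{-1/2}+\int ug^\top\varphi/\omega.
\]
The second term has Frobenius norm at most $C_R/\sqrt n$. By Bessel's inequality, the third has Frobenius norm at most $\norm u_\omega$. Since $G\preceq\Sigma$,
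\begin{align*}
\norm{(I-P_V)b}_\omega&\le\norm u_\omega+\fnorm{(I-P_V)\Theta\Sigma^{1/2}}\\
&\le2\norm u_\omega+\fnorm{(I-P_V)B}+C_R/\sqrt n.
\end{align*}
Insert \eqref{eq:u} and \eqref{eq:B}. Then use the second inequality in \eqref{eq:compare}, with $\norm b_4\le C_R$. Lemma~\ref{lem:bias} and \eqref{eq:r} complete the proof.
\end{proof}

\section{Proof of the main theorem}

Put $m=\min(k,d)$ and $\alpha^2=K^2m/n+\tau_K$. Suppose first that either $d\le k$ and $Kd\le n^{2/3}$, or the hypotheses of Proposition~\ref{prop:range} hold.

Proposition~\ref{prop:fit} then applies in Block 3. With probability at least $0.99$ it gives $\norm{\widehat\ell-\ell_V}_4^2\le\lambda\alpha^2$. For real $x$ and $y>0$,
\[
|\sqrt{\clip x}-\sqrt{\clip y}|\le|x-y|/\sqrt y.
\]
Also $\int(\sqrt{\clip\ell_V}-\sqrt{\ell_V})^2\varphi\le(1+\norm{\ell_V}_2^2)/n$. Together with \eqref{eq:hell}, these give
\[
\int\Big(\sqrt{\clip\widehat\ell}-\sqrt{\ell_V}\Big)^2\varphi\le\lambda\alpha^2.
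\]
Normalizing a vector at most doubles its distance to a unit vector, so $H^2(\widehat P,P_{\Gamma_V})\le\lambda\alpha^2$. If $d\le k$, then $\Gamma_V=\Gamma$. Otherwise we apply Proposition~\ref{prop:range}. In both cases, with probability at least $9/10$,
\begin{equation}\label{eq:master}
H^2(\widehat P,P_\Gamma)\le C_R\Big(\frac{kd}n+\tau_k\Big)+\lambda\Big(\frac{K^2m}n+\tau_K\Big).
\end{equation}

For part (a), return $N(0,I_d)$ if $kd>n$ or $k^2m>n$. The claim then follows from $H^2\le2$. Otherwise take $K=k$. We have $km\le(k^2m)^{2/3}\le n^{2/3}$, and $k\le n^{1/3}$ when $d>k$. So \eqref{eq:master} applies with $\tau_k=0$.

For part (b), return $N(0,I_d)$ if $d>n$. Otherwise take $K=\lfloor n^{1/4}\rfloor$ and $k=\min\{K,\lfloor\sqrt{n/d}\rfloor\}$. Then
\[
kd/n\le\sqrt{d/n},\qquad1/k\le2\sqrt{d/n}+2n^{-1/4},\qquad K^2m/n+1/K\le3n^{-1/4},
\]
and \eqref{eq:master} gives the claim. The running time is verified in the next section.\qed

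\section{Arithmetic complexity}

We count operations on real numbers, and allow Gaussian and uniform draws and exact matrix decompositions. No bit-complexity statement is made.

The tensors in $\Fit$ are never stored. We have $Q_l=(Q_{l-1}\otimes I_m)O_l$, where $O_l$ has orthonormal columns and size at most $Km\times K$. For $z\in\mathbb C^m$, the vectors $c_l(z)=Q_l^\top e_l(z)$ satisfy
\[
c_0=1,\qquad y_l=l^{-1/2}c_{l-1}\otimes z,\qquad c_l=O_l^\top y_l.
\]
In coordinates, $\widehat S_l$ is an average of matrices $\operatorname{Re}(y_ly_l^\top)$. The tensor $\cT_te_t(z)$ is represented isometrically by $c_t$ together with the arrays
\[
\binom tl^{-1/2}\{(I-O_lO_l^\top)y_l\}\otimes c_{t-l}\qquad(1\le l\le t).
\]
So $\widehat m_t$ occupies $O(LK^2m)$ numbers. Evaluating $\widehat\ell$ or $f$ requires $n^2$ runs of this recursion. The remaining steps are matrix operations of polynomial size. The total cost is $(nd)^{O(1)}$, with an exponent independent of $k$ and $R$.

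To sample from $\widehat P$, draw $x\sim N(0,I_d)$ and accept it with probability $\clip\{\widehat\ell(P_Vx)\}/n$. This probability is at least $n^{-2}$. The same draws estimate the normalizing constant to any inverse-polynomial relative accuracy.

\section{Why both terms are necessary}

\subsection{The statistical term}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Decreasing $k$ if necessary, we may assume $k\le d/2$ and $k^2d\le n$, and prove the bound $c_Rkd/n$.

Put $d'=d-k$. A standard Gaussian $d'\times k$ matrix has operator norm at most $3\sqrt{d'}$ with probability at least $1/2$. It falls in any given Frobenius ball of squared radius $kd'/2$ with probability at most $e^{-ckd}$. Taking a maximal separated set and rescaling, we obtain at least $e^{ckd}/2$ matrices $M$ with $\norm M_\op\le1$ and pairwise squared Frobenius distances at least $k/18$.

Let $s=\min(1,R/2)$ and $0<\delta\le1$. Let $\Gamma_M$ be uniform on the $k$ points $s(\mathsf e_j,\delta M_j)\in\R^k\times\R^{d'}$, where $\mathsf e_j$ is a coordinate vector and $M_j$ is a column of $M$. By \eqref{eq:hyper} and \eqref{eq:hell},
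\[
\chi^2(P_{\Gamma_M}\|P_{\Gamma_0})\le\frac{C_R}{k^2}\sum_{i,j}e^{3s^21\{i=j\}}\big(e^{3s^2\delta^2\ip{M_i}{M_j}}-1\big)\le\frac{C_R\delta^2}k.
\]
Here we used $e^x-1\le x+Cx^2$ for $|x|\le3$, together with $\sum_{i,j}\ip{M_i}{M_j}\le k$ and $\sum_{i,j}\ip{M_i}{M_j}^2\le k$.

For two members $M,M'$, let $S=(M-M')/\fnorm{M-M'}$. Consider the statistic $x_2^\top Sx_1$, where $x=(x_1,x_2)$. Its second moment is at most $C_R$ under both laws, and its two means differ by $s^2\delta\fnorm{M-M'}/k$. By Cauchy--Schwarz, $H^2(P_{\Gamma_M},P_{\Gamma_{M'}})\ge c_R\delta^2/k$. Take $\delta^2$ to be a small multiple of $k^2d/n$ and apply Fano's inequality.
\end{proof}

\subsection{One hidden direction}

The following is the standard low-degree evidence for a hardness conjecture \citep{KWB19}. It says that polynomials of degree at most $m^{\eta/2}$ cannot separate the two hypotheses.

\begin{proposition}\label{prop:lowdeg}
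In the setting of Conjecture~\ref{conj}, project the $N$-sample likelihood ratio of \eqref{eq:hd} onto polynomials of degree at most $m^{\eta/2}$. The projection has squared norm $1+o(1)$ under the null.
\end{proposition}

\begin{proof}
Divide the data by $\sqrt{1+\sigma}$. Given $v$, the likelihood ratio of one observation is $\sum_ta_t\ip{v^{\otimes t}}{h_t}$. Here $a_0=1$, $a_2=0$, and the odd coefficients vanish.

The density of $\epsilon+N(0,1)$ and that of $N(0,1+\sigma)$ are both within $O(w)$ of the standard Gaussian density, in the $L^2$ norm weighted by the reciprocal of the $N(0,1+\sigma)$ density. Hence $\sum_{t\ge4}a_t^2\le Cw^2$.

A term of degree at most $m^{\eta/2}$ involves $j\le m^{\eta/2}$ observations. For independent $v,v'$, we have $\E\ip v{v'}^{4j}\le(4j/m)^{2j}$. The squared norm is therefore at most
\[
\sum_{j\le m^{\eta/2}}\binom Nj(Cw^2)^j\,\E\ip v{v'}^{4j}\le1+\sum_{1\le j\le m^{\eta/2}}(C'jm^{-\eta})^j=1+o(1).\qedhere
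\]
\end{proof}

\subsection{From one hidden direction to many}

We use one result from robust statistics \citep[Theorem~3.2]{DKKLMS17}. Suppose a distribution on $\R^p$ has covariance at most $C^2I$, and a sufficiently small fraction $\theta$ of a sample from it is corrupted. From a sample of size polynomial in $p/\theta$, a polynomial-time algorithm estimates the mean within $O(C\sqrt\theta)$, with probability at least $9/10$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b) and (c)]
We may assume $\gamma\le1$. Suppose such an estimator exists. Given $m$, take $k=4m$ and the corresponding $n$ in case (b), and take $n=m^4$ in case (c). In both cases $m\le d$ and $m^4\le n\le m^{O(1)}$. The estimator attains $\varepsilon^2=64m^{3-\gamma}/n$. Put
\[
\eta=\gamma/4,\qquad w=m^{1-\eta}/\sqrt n,\qquad\delta=mw\le m^{-\eta}.
\]
Choose a constant $J$ with $\delta^{J+1}\le n^{-4}$ for large $m$, and let $s=\min\{1,R/(2J)\}$. We solve \eqref{eq:hd} with $2n$ observations. This contradicts Conjecture~\ref{conj}, since $2nw^2\le m^{2-\eta}$ for large $m$. Constants in this proof may depend on $R$ and $J$.

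\emph{Step 1: Adding known directions.}
Write $v_1$ for the hidden direction. Draw independent uniform unit vectors $v_2,\dots,v_m$, and put $\Lambda=\sum_{j=1}^mv_jv_j^\top$. With probability tending to one, $\norm\Lambda_\op\le8$, and we work on this event. To each of the first $n$ observations add an independent copy of
\[
\sum_{j\ge2}\epsilon_jv_j+N\Big\{0,\sigma\Big(8I-\sum_{j\ge2}v_jv_j^\top\Big)\Big\},
\]
where the $\epsilon_j$ are independent copies of $\epsilon$. If this covariance is not positive semidefinite, the test accepts the null. Under the alternative, the new observations have the form $U+Z$ with
\begin{equation}\label{eq:U}
U=\sum_{j=1}^m\epsilon_jv_j+g,\qquad g\sim N\{0,\sigma(9I-\Lambda)\}.
\end{equation}
This law is symmetric in $v_1,\dots,v_m$. Append $d-m$ standard Gaussian coordinates and run the estimator. Let $\widehat P$ be the marginal of its output on $\R^m$. Steps 2 and 3 concern the alternative.

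\emph{Step 2: The estimator's guarantee applies.}
Let $\Gamma$ be the law of $U$ conditioned on two events: at most $J$ of the $\epsilon_j$ are nonzero, and $\norm g\le R/2$. These hold except with probability $2n^{-4}$. Thus $\Gamma\in\cG_\infty$, and the data are within $o(1)$ in total variation of a sample from $P_\Gamma$. Since $\E\norm U^8\le C$, the conditioning changes the fourth moment tensor by $O(n^{-2})$. This is all that case (c) needs.

In case (b), we replace $\Gamma$ by a law $\Gamma'$ with $4m$ atoms. Put mass $w/2$ at each of $\pm sv_j$. Put mass $(1-\delta)/(2m)$ at each of $\pm u_j$, where $u_1,\dots,u_m$ are the columns of
\[
\{m\sigma(9I-\Lambda)/(1-\delta)\}^{1/2}.
\]
Then $\norm{u_j}^2=O(\delta)$, so $\Gamma'\in\cG_k$ for large $m$.

On $B_R^m$, the map $u\mapsto\ell_u\in L^4(\varphi)$ has directional derivatives of order at most four bounded by $C_R$. Let $g'$ be a symmetric random vector in $B_{R/2}^m$ with $\E\norm{g'}^4=O(\delta^2)$. Taylor's formula in $L^4(\varphi)$ gives, for $\norm u\le R/2$,
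\[
\E\ell_{g'}=1+\tfrac12\ip{\operatorname{Cov}g'}{xx^\top-I}+O(\delta^2),\qquad\E\ell_{u+g'}=\ell_u+O(\delta).
\]
In \eqref{eq:U}, all $\epsilon_j$ vanish with probability $1-\delta+O(\delta^2)$. A given one is the only nonzero one with probability $w\{1+O(\delta)\}$. Two or more are nonzero with probability $O(\delta^2)$. The conditioning contributes $O(n^{-2})$, and $\delta^2\ge1/n$. Consequently both $\ell_\Gamma$ and $\ell_{\Gamma'}$ equal
\[
1-\delta+\frac w2\sum_j(\ell_{sv_j}+\ell_{-sv_j})+\frac\sigma2\ip{9I-\Lambda}{xx^\top-I}+O(\delta^2)
\]
in $L^4(\varphi)$. By \eqref{eq:hell} and $n\ge m^8$,
\[
nH^2(P_\Gamma,P_{\Gamma'})\le Cn\delta^4=Cm^{8-4\eta}/n\to0.
\]
So in case (b) the data are also within $o(1)$ of a sample from $P_{\Gamma'}$. In both cases, $H(\widehat P,P_\Gamma)\le2\varepsilon$ with probability at least $9/10-o(1)$.

\emph{Step 3: Reading off the fourth moment.}
Let $\widehat p$ and $p$ be densities of $\widehat P$ and $P_\Gamma$ with respect to a common measure. Put $p_0=\min(\widehat p,4p)$. Then
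\[
\int(\widehat p-p_0)\le4H^2(\widehat P,P_\Gamma)\le16\varepsilon^2,\qquad\int(p_0-p)^2/p\le36\varepsilon^2.
\]
For every unit tensor $S$, hypercontractivity gives $\int\ip S{h_4}^2p\le C$. Under the normalized $p_0$, the tensor $h_4$ therefore has bounded covariance, and its mean is within $C\varepsilon$ of $\int h_4p$. The law $\widehat P$ is a contamination of this law at rate at most $16\varepsilon^2$. Apply robust mean estimation to values of $h_4$ at draws from $\widehat P$. This estimates $\E U^{\otimes4}$ within $C\varepsilon$.

Cumulants add in \eqref{eq:U}, and $\E UU^\top=9\sigma I$. Hence $\E U^{\otimes4}$ equals a known tensor plus $\kappa\sum_jv_j^{\otimes4}$, where $\kappa=s^4w(1-3w)$. With probability at least $4/5-o(1)$, we thus obtain
\begin{equation}\label{eq:E}
\widehat\Theta=\sum_{j=1}^mv_j^{\otimes4}+E,\qquad\norm E^2\le C\varepsilon^2/w^2\le Cm^{1-\gamma/2}.
\end{equation}

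The Gram matrix of the $v_j^{\otimes4}$ is the entrywise product of the Gram matrix of the $v_j$ with a positive semidefinite matrix of unit diagonal. Its norm is therefore at most $8$, and $\sum_j\ip E{v_j^{\otimes4}}^2\le8\norm E^2$. The tensor $\widehat\Theta$ is computed from the transformed observations alone, whose law is symmetric in the $v_j$. So the expectation of $\ip E{v_1^{\otimes4}}^2$, restricted to the event \eqref{eq:E}, is $O(m^{-\gamma/2})$.

Let $S$ be the unit tensor proportional to $\widehat\Theta-\sum_{j\ge2}v_j^{\otimes4}=v_1^{\otimes4}+E$. With probability at least $4/5-o(1)$,
\begin{equation}\label{eq:S}
\ip S{v_1^{\otimes4}}\ge1/(2\sqrt m).
\end{equation}

\emph{Step 4: The test.}
Using the untouched observations, compute
\[
n^{-1/2}\sum_{i=n+1}^{2n}\ip S{h_4(X_i/\sqrt{1+\sigma})}.
\]
Under the null, this has conditional mean zero and variance at most one, whatever the unit tensor $S$ is. Under the alternative,
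\[
\E h_4(X_i/\sqrt{1+\sigma})=\frac{\kappa\,v_1^{\otimes4}}{\sqrt{24}\,(1+\sigma)^2}.
\]
On \eqref{eq:S}, the statistic therefore has mean at least $cw\sqrt{n/m}\ge cm^{1/4}$. Its variance is bounded, by hypercontractivity and the $L^2$ bound on the likelihood ratio in the proof of Proposition~\ref{prop:lowdeg}. Reject the null when the statistic exceeds $m^{1/8}$. The two error probabilities sum to at most $1/5+o(1)$. Stopping the computation after a sufficiently large polynomial number of steps changes this by $o(1)$.
\end{proof}

\section{Relation to recent algorithms}

\citet{DWYZ23} determined the minimax Hellinger rate for fixed $k$ and $R$. \citet{HC26} attained it with a proper estimator, whose running time has an exponent exponential in $k$. Their analysis uses a moment comparison with constant $e^{O(k^2)}$. The principle of estimating terms with one missed factor, and bounding terms with two by second moments, is theirs. We apply it at every link of a tensor chain as well as in the ambient space, and we do not use the moment comparison.

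\citet{SOAJ14} and \citet{ABHLMP20} give sample-efficient estimators in total variation, with running times that are not polynomial in $k$. The latter need $kd/\varepsilon^2$ observations, up to logarithms, for error $\varepsilon$. \citet{DK24} gave an improper learner with cost polynomial in $d,k,1/\varepsilon$ for means in a ball of radius $O(\sqrt{\log k})$. \citet{DD26} removed the radius restriction. These two results allow larger radii than ours. They establish polynomial bounds in total variation and do not claim the minimax rate.

The recursive projectors $W_l$ come from \citet{LL22} and \citet{DK24}, who also use random low-rank substitutes for Hermite tensors. The operator \eqref{eq:tangent} is modelled on the tangent-space projector for tensor trains \citep{LOV15}. Refining a spectral estimate of a tensor train is also the approach of \citet{ZZZW22}, in a model where the noisy tensor is observed in full. The sharp powers of $k$ here come from combining these ideas with the norm $\en\cdot$. The weighted regression then removes the factor $\lambda_n$ from the dimension term.

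Hidden-direction distributions with matching moments were introduced as a source of hardness by \citet{DKS17}. Proposition~\ref{prop:lowdeg} is an instance of the known low-degree calculation for this model \citep{DH24}. \citet{CV26} study low-degree limits for clustering with many groups. Theorem~\ref{thm:lower} concerns density estimation, where individual components need not be recovered. Its reduction shows that $m$ hidden directions can each contribute $m^{2-o(1)}/n$ to the squared error, which is the source of the term $k^3/n$.

\begin{thebibliography}{99}\small

\bibitem[Ashtiani et~al.(2020)]{ABHLMP20}
Ashtiani, H., Ben-David, S., Harvey, N., Liaw, C., Mehrabian, A. and Plan, Y. (2020). Near-optimal sample complexity bounds for robust learning of Gaussian mixtures via compression schemes. \emph{J. ACM} 67.

\bibitem[Birg\'e(1983)]{Bir83}
Birg\'e, L. (1983). Approximation dans les espaces m\'etriques et th\'eorie de l'estimation. \emph{Z. Wahrsch. Verw. Gebiete} 65.

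\bibitem[Carpentier and Verzelen(2026)]{CV26}
Carpentier, A. and Verzelen, N. (2026). The low-degree sample complexity of clustering Gaussian mixtures with more groups than dimensions. arXiv:2611.25163.

\bibitem[Diakonikolas et~al.(2017a)]{DKKLMS17}
Diakonikolas, I., Kamath, G., Kane, D., Li, J., Moitra, A. and Stewart, A. (2017a). Being robust (in high dimensions) can be practical. \emph{Proc. ICML}.

\bibitem[Diakonikolas and Kane(2024)]{DK24}
Diakonikolas, I. and Kane, D. (2024). Implicit high-order moment tensor estimation and learning latent variable models. arXiv:2411.15669.

\bibitem[Diakonikolas et~al.(2017b)]{DKS17}
Diakonikolas, I., Kane, D. and Stewart, A. (2017b). Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures. \emph{Proc. FOCS}.

\bibitem[Do and Dao(2026)]{DD26}
Do, N.~T. and Dao, Q.~H. (2026). Optimal recovery from moments and polynomial-time density estimation for Gaussian location mixtures. arXiv:2611.36890.

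\bibitem[Doss et~al.(2023)]{DWYZ23}
Doss, N., Wu, Y., Yang, P. and Zhou, H. (2023). Optimal estimation of high-dimensional Gaussian location mixtures. \emph{Ann. Statist.} 51.

\bibitem[Dudeja and Hsu(2024)]{DH24}
Dudeja, R. and Hsu, D. (2024). Statistical-computational trade-offs in tensor PCA and related problems via communication complexity. \emph{Ann. Statist.} 52.

\bibitem[He and Cheng(2026)]{HC26}
He, H. and Cheng, G. (2026). Sharp proper estimation of fixed-component Gaussian location mixtures in polynomial time. arXiv:2608.12701.

\bibitem[Janson(1997)]{Jan97}
Janson, S. (1997). \emph{Gaussian Hilbert Spaces}. Cambridge University Press.

\bibitem[Kunisky et~al.(2019)]{KWB19}
Kunisky, D., Wein, A. and Bandeira, A. (2019). Notes on computational hardness of hypothesis testing: predictions using the low-degree likelihood ratio. arXiv:1907.11636.

\bibitem[Liu and Li(2022)]{LL22}
Liu, A. and Li, J. (2022). Clustering mixtures with almost optimal separation in polynomial time. \emph{Proc. STOC}.

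\bibitem[Lubich et~al.(2015)]{LOV15}
Lubich, C., Oseledets, I. and Vandereycken, B. (2015). Time integration of tensor trains. \emph{SIAM J. Numer. Anal.} 53.

\bibitem[Suresh et~al.(2014)]{SOAJ14}
Suresh, A.~T., Orlitsky, A., Acharya, J. and Jafarpour, A. (2014). Near-optimal-sample estimators for spherical Gaussian mixtures. arXiv:1402.4746.

\bibitem[Tropp(2016)]{Tro16}
Tropp, J. (2016). The expected norm of a sum of independent random matrices: an elementary approach. In \emph{High Dimensional Probability VII}. Birkh\"auser.

\bibitem[Vershynin(2012)]{Ver12}
Vershynin, R. (2012). Introduction to the non-asymptotic analysis of random matrices. In \emph{Compressed Sensing}. Cambridge University Press.

\bibitem[Zhou et~al.(2022)]{ZZZW22}
Zhou, Y., Zhang, A., Zheng, L. and Wang, Y. (2022). Optimal high-order tensor SVD via tensor-train orthogonal iteration. \emph{IEEE Trans. Inform. Theory} 68.

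\end{thebibliography}
\end{document}
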